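# THE $\mathfrak{sl}_2$-STRUCTURE OF POLISHCHUK'S TAUTOLOGICAL RING

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Moonen's theorem on the $\mathfrak{sl}_2$-module structure of Polishchuk's ring, the conjectural tautological ring of the Jacobian of a generic curve. The only calculation in the proof is $n+(n-2)+\cdots+(-n)=0$. In an independent final section we evaluate the multiplicities that occur in the theorem, by proving a conjecture of van der Geer and Kouvidakis.

## Introduction

**0.1.** Let $C$ be a curve of genus $g\ge 2$, embedded in its Jacobian. Modulo algebraic equivalence, the components $p_1,p_2,\ldots$ of the Fourier transform of $[C]$ generate Beauville's tautological ring [1]. Polishchuk [9] found a differential operator $\mathcal D$ on $R=\mathbb Q[x_1,x_2,\ldots]$ that turns relations between the $p_k$ into new ones. Starting from the obvious relations in codimension $\geq g$, he obtained a quotient $\mathcal R$ of $R$, which he conjectured to be the tautological ring of a generic curve.

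The Lie algebra $\mathfrak{sl}_2$ acts on $\mathcal R$. Moonen's structure theorem ([8], Thm. 2.6) expresses the multiplicity of each irreducible representation as the corank of a power of $\mathcal D$ on polynomials without $x_1$. This note has two aims.

(1) The main one is a simpler proof of that theorem, stated below as Thm. 2.2. The proof in [8], the only one we know of, filters $R$, analyses the infinite-dimensional modules that occur as graded pieces, and then calculates the relations modulo $x_1$ from a closed formula for $\mathcal D^n(x_1^a\alpha)$. We need none of these steps. The multiplicities can be read off directly from $\mathcal R/x_1\mathcal R$, and in the degree that matters, the power of $\mathcal D$ in the theorem *commutes* with $x_1$. Sections 1 and 2 contain the whole argument, starting from the definitions.

(2) The theorem leaves open what the coranks are. A conjecture of van der Geer and Kouvidakis, recorded in [8], 2.13, predicts them and, in its strong form, gives a monomial basis of $\mathcal R$. We prove the strong form in Section 3. That section is a supplement and plays no part in the proof of Thm. 2.2.

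**0.2. Remark.** The $\mathfrak{sl}_2$-action of Section 1 is due to Polishchuk. The idea of calculating modulo $x_1$ comes from the last part of Moonen's proof. Lemma 2.1 is the classical identity that produces the singular vector of a Verma module; compare [4], 21.2. The sources of the ideas in Section 3 are given in 3.9.

**0.3. Notation and conventions.** Vector spaces are over $\mathbb Q$. The standard basis $e,h,f$ of $\mathfrak{sl}_2$ satisfies $[e,f]=h$, $[h,e]=2e$ and $[h,f]=-2f$, and $\mathrm{St}$ denotes the standard representation.

Every finite-dimensional $\mathfrak{sl}_2$-module $V$ is a direct sum of modules $\operatorname{Sym}^n(\mathrm{St})$. The cokernel of $e$ on $\operatorname{Sym}^n(\mathrm{St})$ is a line on which $h$ acts as $-n$. Hence:

$(*)$ *The eigenvalues of $h$ on $V/eV$ are $\le 0$, and the multiplicity of the eigenvalue $-n$ is the multiplicity of $\operatorname{Sym}^n(\mathrm{St})$ in $V$.*

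This is the only outside fact used in the proof of Thm. 2.2.

## 1. Polishchuk's ring

**1.1.** Give $x_k$ codimension $k$ and level $k-1$. Let $R^i_{(j)}$ be the part of $R$ of codimension $i$ and level $j$. An omitted index is summed over, and we use the same notation for bigraded subspaces and quotients. With $\partial_k=\partial/\partial x_k$, Polishchuk's operator is
$$
\mathcal D=-g\,\partial_1+\frac12\sum_{m,n\ge1}\binom{m+n}{n}x_{m+n-1}\,\partial_m\partial_n .
$$
It lowers the codimension by one and preserves the level. Put $M=\mathbb Q[x_2,x_3,\ldots]$. Then
$$
R=M\oplus x_1R\qquad\text{and}\qquad \mathcal D(M)\subset M. \tag{1}
$$
The commutator
$$
h:=[\mathcal D,x_1]=-g+\sum_{k\ge 1}(k+1)\,x_k\partial_k
$$
acts on $R^i_{(j)}$ as $2i-j-g$. It follows that $e=x_1$, $h$ and $f=-\mathcal D$ make each $R_{(j)}$ into an $\mathfrak{sl}_2$-module.

**1.2.** The space of trivial relations is $T=R^{>g}\oplus\bigoplus_{j>0}R^g_{(j)}$. Define
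$$
I=\sum_{k\ge0}\mathcal D^k(T)\qquad\text{and}\qquad \mathcal R=R/I .
$$
The subspace $I$ is bigraded, and it is stable under $\mathcal D$ and $h$. It is also stable under $x_1$, by induction on $k$, because $x_1T\subset T$ and $x_1\mathcal D=\mathcal Dx_1-h$. So each $\mathcal R_{(j)}$ is an $\mathfrak{sl}_2$-module, and it is finite-dimensional since $R^{>g}\subset I$. (By [9], Thm. 0.5, $I$ is an ideal. We shall not use this.)

## 2. The structure theorem

**2.1. Lemma.** *If $\alpha\in R$ satisfies $h\alpha=n\alpha$ for an integer $n\ge0$, then $\mathcal D^{n+1}(x_1\alpha)=x_1\mathcal D^{n+1}(\alpha)$.*

*Proof.* We have
$$
[\mathcal D^{n+1},x_1]\,\alpha=\sum_{k=0}^n\mathcal D^{n-k}\,h\,\mathcal D^k\alpha=\sum_{k=0}^n(n-2k)\,\mathcal D^n\alpha=0.\qquad\square
$$

**2.2. Theorem.** (Moonen) *For $2i-j\le g$, let $\mu(i,j)$ be the dimension of the cokernel of*
$$
\mathcal D^{g-2i+j+1}\colon M^{g-i+j+1}_{(j)}\longrightarrow M^i_{(j)} .
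$$
*For every $j\ge 0$ there is an isomorphism of $\mathfrak{sl}_2$-modules*
$$
\mathcal R_{(j)}\cong\bigoplus_{i=j}^{\min\left(g-1,\;2j,\;\lfloor (g+j)/2\rfloor\right)}\bigl[\operatorname{Sym}^{g-2i+j}(\mathrm{St})\bigr]^{\mu(i,j)} .
$$

*Proof.* All spaces in this proof are taken in level $j$, and we drop the subscript $(j)$. By $(*)$, the module $\operatorname{Sym}^n(\mathrm{St})$ can occur only if $n=g-2i+j\ge0$ for some $i$, and then its multiplicity is
$$
\dim\; R^i\big/\bigl(x_1R^{i-1}+I^i\bigr). \tag{2}
$$
If $M^i=0$, both this number and $\mu(i,j)$ are zero. So assume $M^i\ne0$. Then either $i=j=0$ or $j<i\le2j$. Together with $2i-j\le g$, this puts $i$ in the stated range. We claim that
$$
x_1R^{i-1}+I^i=x_1R^{i-1}+\mathcal D^{n+1}(M^{i+n+1}). \tag{3}
$$
Since $R^i=M^i\oplus x_1R^{i-1}$ and $i+n+1=g-i+j+1$, the claim shows that (2) equals $\mu(i,j)$.

On $R^{i+n}$ we have $h=n$, so the lemma gives
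$$
\mathcal D^{n+1}(x_1R^{i+n})\subset x_1R^{i-1}. \tag{4}
$$

For the inclusion "$\subset$" in (3), note that $i+n+1$ is at most $g$ if $j>0$ and equals $g+1$ if $j=0$. In both cases the trivial relations of level $j$ have codimension at least $i+n+1$. Therefore
$$
I^i\subset\mathcal D^{n+1}(R^{i+n+1})=\mathcal D^{n+1}(M^{i+n+1})+\mathcal D^{n+1}(x_1R^{i+n}),
$$
and we conclude by (4).

For "$\supset$", note that $h=n+2>0$ on $R^{i+n+1}$. By $(*)$ this forces $R^{i+n+1}=x_1R^{i+n}+I^{i+n+1}$. Apply $\mathcal D^{n+1}$ and use (4) again. $\square$

**2.3. Remark.** The coefficients of $\mathcal D$ enter only through (1) and the $\mathfrak{sl}_2$-relations. This has a representation-theoretic explanation. The module $R_{(j)}$ is induced from the $\langle h,f\rangle$-module $M_{(j)}$, and it follows from [9], Thm. 0.5(i), that $\mathcal R_{(j)}$ is its largest finite-dimensional quotient. So the theorem calculates the value on $M_{(j)}$ of Joseph's functor [5] in rank one.

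## 3. The conjecture of van der Geer and Kouvidakis

**3.1.** For $0\le j\le i\le g$ we write $r=i-j$ and $s=g-i$, so that $r+s+j=g$. Let $p(r,s;j)$ be the number of partitions of $j$ with at most $r$ parts, each at most $s$. It is symmetric in $r$ and $s$. The conjecture says that $\dim\mathcal R^i_{(j)}=p(r,s;j)$.

We first describe the dual of $\mathcal R^i_{(j)}$ by inversion of power series, and then reduce to an interpolation problem on the set of partitions of $i$. Parts of partitions are non-zero, $\lambda'$ is the conjugate of $\lambda$, and $[t^k]$ denotes the coefficient of $t^k$.

**3.2.** Let $S=\mathbb Q[a_1,a_2,\ldots]$, bigraded like $R$. We pair $R$ with $S$ by letting $x_k$ act as $\frac1{k!}\,\partial/\partial a_k$ and taking the constant term. This makes $S^i_{(j)}$ the dual of $R^i_{(j)}$.

Let $B(t)=\sum b_kt^k$ be the compositional inverse of $A(t)=\sum a_kt^k$. Then $b_1=a_1^{-1}$, and $a_k\mapsto b_k$ is a level-preserving involution of $S[a_1^{-1}]$. It descends to $H=S/(a_1-1)$, which is therefore a polynomial ring both in $a_2,a_3,\ldots$ and in $b_2,b_3,\ldots$. Write $\deg_a$ and $\deg_b$ for the two total degrees, and $\bar P$ for the image in $H$ of $P\in S$. The map $P\mapsto\bar P$ identifies $S^i_{(j)}$ with the space of elements of $H_{(j)}$ with $\deg_a\le r$.

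**3.3. Lemma.** *An element $P\in S^i_{(j)}$ is orthogonal to $I$ if and only if $\deg_b\bar P\le s$. Thus the dual of $\mathcal R^i_{(j)}$ is*
$$
E_j(r,s)=\{Q\in H_{(j)}\mid \deg_aQ\le r,\ \deg_bQ\le s\}.
$$

*Proof.* The transpose of $\partial_k$ is multiplication by $k!\,a_k$. So the transpose of $\mathcal D$ is $-ga_1+\delta$, where
$$
\delta=\frac12\sum_{m,n\ge 1}(m+n)\,a_ma_n\,\frac{\partial}{\partial a_{m+n-1}}
$$
is the derivation with $\delta A=AA'$. Applying $\delta$ to $A(B(t))=t$ gives $\delta B=-t$. Hence $\delta=-\partial/\partial b_1$ in the coordinates $b_k$, and the transpose of $\mathcal D$ is $-b_1^{-g}\circ(\partial/\partial b_1)\circ b_1^g$.

The series $A(b_1t)$ has linear coefficient $1$ and inverse $B(t)/b_1$, and the value of $P$ on it is $b_1^iP$. Writing $\bar P$ as a polynomial in $b_2,b_3,\ldots$, we get
$$
b_1^gP=b_1^s\,\bar P(b_2/b_1,\,b_3/b_1,\ldots).
$$
If $j>0$ then $I^i_{(j)}=\mathcal D^s(R^g_{(j)})$, so $P$ is orthogonal to $I$ exactly when $(\partial/\partial b_1)^s$ kills this expression. A monomial of $\bar P$ has some degree $d\ge1$ and comes with the factor $b_1^{s-d}$, which is killed exactly when $d\le s$. If $j=0$ then $I^i_{(0)}=\mathcal D^{s+1}(R^{g+1}_{(0)})$ and $\bar P$ is constant, so both conditions hold. $\square$

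**3.4.** Fix $i$. For a partition $\kappa$ of $d$, put $b_{[\kappa]}=\prod_c b_{\kappa_c+1}\in H$, and define $a_{[\kappa]}$ likewise. Let $\beta_\kappa\in R^i_{(d)}$ be the element whose pairing with $P\in S^i$ is the coefficient of $b_{[\kappa]}$ in $\bar P$. The $\beta_\kappa$ span $R^i_{(d)}$. By Lemma 3.3, those for which $\kappa$ has more than $s$ parts span $I^i_{(d)}$.

Let $\Pi$ be the set of partitions of $i$, padded with zeros to length $g+1$. On $\Pi$ we have the functions
$$
v_c(\lambda)=\frac1{\lambda_c+1},\qquad 1\le c\le g+1 .
$$
Let $F_d$ be the space of functions on $\Pi$ given by symmetric polynomials of degree $\le d$ in the $v_c$, with $F_{-1}=0$. We write $\sigma_l$ for the elementary and $m_\kappa$ for the monomial symmetric polynomials. Here $m_\kappa=0$ if $\kappa$ has more than $g+1$ parts.

**3.5. Lemma.** *There is an isomorphism $R^i_{(d)}\cong F_d/F_{d-1}$ that sends each $\beta_\kappa$ to the class of $m_\kappa$, up to a non-zero factor.*

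*Proof.* Put
$$
P_k=\frac{k!}{(k+1)^k}\,[t^k]\exp\bigl((k+1)A(t)\bigr)\in S^k .
$$
Then $P_0=1$, and for $k\ge1$ the polynomial $P_k$ is a non-zero multiple of $a_k$ plus a polynomial in $a_1,\ldots,a_{k-1}$. So the products $P_\lambda=\prod_cP_{\lambda_c}$, for $\lambda\in\Pi$, form a basis of $S^i$. Hence $\Theta(\alpha)(\lambda)=\langle\alpha,P_\lambda\rangle$ defines an isomorphism $\Theta$ from $R^i$ to the space of functions on $\Pi$.

To calculate $\bar P_\lambda$ we work in $H[v^{\pm1},t]$, completed with respect to the level, where $v$ and $t$ have level $0$. Let $\varepsilon$ be the $H[v^{\pm1}]$-linear map, applied level by level, with
$$
\varepsilon(t^l)=(1-v)(1-2v)\cdots(1-lv).
$$
Put $\psi=\sum_{k\ge2}a_kt^k$, $U=\exp(\psi/v)$ and $\Phi(v)=\varepsilon(U)$. At $v=1/(k+1)$ we have $\varepsilon(t^l)=k!\,(k+1)^{-k}\,[t^k]\bigl(t^l\exp((k+1)t)\bigr)$. Therefore $\bar P_k=\Phi\bigl(1/(k+1)\bigr)$. We need two properties of $\Phi$.

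(a) *The level $d$ part of $\Phi$ is $(-1)^d(d+1)!\,b_{d+1}v^d$ plus lower powers of $v$.* Indeed, this part is $\sum_{q\ge0}\frac{v^{-q}}{q!}\,\varepsilon(t^{d+q})\,[t^{d+q}]\psi^q$. It has degree at most $d$ in $v$, and its coefficient of $v^d$ is
$$
\sum_{q\ge 0}(-1)^{d+q}\,\frac{(d+q)!}{q!}\,[t^{d+q}]\psi^q=(-1)^d\,d!\;[t^d]\,(1+\psi/t)^{-d-1}.
$$
By Lagrange inversion this equals $(-1)^d(d+1)!\,b_{d+1}$.

(b) *No negative powers of $v$ occur in $v\log\Phi$.* Checking on powers of $t$ shows that $\varepsilon(tG)=\varepsilon\bigl(G-v\,\partial_t(tG)\bigr)$ for all $G$. Taking $G=t^lU$, we find that the elements $w_l=\varepsilon(t^lU)/\Phi$ satisfy
$$
w_0=1,\qquad w_{l+1}=\bigl(1-(l+1)v\bigr)w_l-\sum_{k\ge2}k\,a_k\,w_{l+k}.
$$
By induction on the level, and for a fixed level by induction on $l$, no $w_l$ contains negative powers of $v$. Now (b) follows, because $\partial(v\log\Phi)/\partial a_k=w_k$ for $k\geq 2$ and $\log\Phi$ has no term of level $0$.

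By (b) we can write $\Phi=\exp(L/v)\,\Psi(v)$, where $L$ is independent of $v$ and has no term of level $0$, and $\Psi$ contains no negative powers of $v$. Property (a) then holds for $\Psi$ too. As $\sum_c1/v_c=i+g+1$ is constant on $\Pi$, we get
$$
\bar P_\lambda=\exp\bigl((i+g+1)L\bigr)\prod_c\Psi\bigl(v_c(\lambda)\bigr).
$$
The level $d$ part of the right-hand side is a symmetric polynomial of degree $\le d$ in the $v_c$. Its part of degree $d$ is $\sum_{|\kappa|=d} \gamma_\kappa\, b_{[\kappa]}\,m_\kappa$, with $\gamma_\kappa=(-1)^d\prod_c(\kappa_c+1)!$. Thus $\Theta(\beta_\kappa)\in\gamma_\kappa m_\kappa+F_{d-1}$. By induction on $d$, the map $\Theta$ sends $\bigoplus_{d'\le d}R^i_{(d')}$ isomorphically onto $F_d$, and the lemma follows. $\square$

**3.6. Lemma.** *Let $1\le k\le g+1$, and let $\Pi'\subset\Pi$ be a subset on which the $v_c$ with $c>k$ are constant. Let $\tau_l$ be the elementary symmetric polynomials in $v_1,\ldots,v_k$. Then on $\Pi'$ every $\sigma_l$ and every $\tau_l$ is a linear combination of $\sigma_0,\ldots,\sigma_{k-1}$.*

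*Proof.* On $\Pi'$ the series $\sum\sigma_lz^l$ is $\sum\tau_lz^l$ times a fixed element of $1+z\mathbb Q[z]$. So each $\sigma_l$ is a linear combination of $\tau_0,\ldots,\tau_k$, and $\tau_0,\ldots,\tau_{k-1}$ are linear combinations of $\sigma_0,\ldots,\sigma_{k-1}$. Finally, $\tau_{k-1}=\tau_k\sum_{c\le k}1/v_c$, and this sum is a positive constant on $\Pi'$. $\square$

**3.7. Theorem.** *Let $0\le j\le i\le g$. The monomials $x_{k_1}\cdots x_{k_{i-j}}$ of codimension $i$ with all $k_c\le g+1-i$ form a basis of $\mathcal R^i_{(j)}$. In particular, $\dim\mathcal R^i_{(j)}=p(i-j,\,g-i;\,j)$.*

*Proof.* We first construct a basis of the functions on $\Pi$. Let $\lambda\in\Pi$ and $1\le l\le\lambda_1$, and put $k=\lambda'_l$. By Lemma 3.6 there is a linear combination $G_{\lambda,l}$ of $\sigma_0,\ldots,\sigma_{k-1}$ that agrees with $\prod_{c\le k}(1-lv_c)$ at all $\nu\in\Pi$ satisfying $\nu_c=\lambda_c$ for $c>k$. Put
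$$
G_\lambda=\prod_{l=1}^{\lambda_1}G_{\lambda,l}\ \in F_{i-\lambda_1}.
$$
We have $G_\lambda(\lambda)\ne0$, because $\lambda_c\ge l$ for $c\le\lambda'_l$. Suppose $\nu'<\lambda'$ in the lexicographic order, with first difference in position $l$, and again put $k=\lambda'_l$. Then $\nu_c=\lambda_c$ for $c>k$, and $\nu_k=l-1$. So $G_\lambda(\nu)=0$.

By this triangularity the $G_\lambda$ form a basis of the functions on $\Pi$. Moreover, those with $\lambda'_1>s+1$ form a basis of the ideal $Z$ of functions that vanish on all partitions with at most $s+1$ parts. By Lemma 3.5, the dimension of $F_d/F_{d-1}$ is the number of partitions of $i$ with $i-d$ parts, which is also the number with $\lambda_1=i-d$. Hence the $G_\lambda$ with $i-\lambda_1\le d$ form a basis of $F_d$.

Let $K\subset F_j/F_{j-1}$ correspond to $I^i_{(j)}$ under Lemma 3.5. It is spanned by the classes of the $m_\kappa$ for which $\kappa$ has more than $s$ parts. Equivalently, $K$ is the image of the degree $j$ part of the ideal $(\sigma_{s+1},\sigma_{s+2},\ldots)$ of symmetric polynomials. We claim that $K$ is spanned by the classes of the $G_\lambda$ with $\lambda_1=r$ and $\lambda'_1>s+1$.

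For $\lambda_1=r$, the class of $G_\lambda$ is a multiple of the class of
$$
\sigma_{\lambda'_1-1}\cdots\sigma_{\lambda'_r-1}, \tag{5}
$$
so it lies in $K$ if $\lambda'_1>s+1$. Conversely, Lemma 3.6 with $k=s+1$ shows that $\sigma_l\in Z+F_{l-1}$ for $l>s$. So every class in $K$ has a representative in $Z\cap F_j$. This intersection is spanned by the $G_\lambda$ with $\lambda_1\ge r$ and $\lambda'_1>s+1$, which proves the claim.

It follows that $\mathcal R^i_{(j)}$ has a basis given by the $G_\lambda$ with $\lambda_1=r$ and $\lambda'_1\le s+1$. Deleting the first row of $\lambda$ shows that there are $p(r,s;j)$ of these.

It remains to pass to monomials. The products (5) involve only $m_\kappa$ with $\kappa_1\le r$. So $\mathcal R^i_{(j)}$ is spanned by the $\beta_\kappa$ for which $\kappa$ has at most $s$ parts, each at most $r$. Dually, an element of $E_j(r,s)$ is determined by its coefficients of the corresponding $b_{[\kappa]}$.

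This holds for all $r,s,j\geq 0$ with sum $g$. Apply it to $E_j(s,r)$ and use the involution of 3.2. We find that an element of $E_j(r,s)$ is determined by its coefficients of the $a_{[\kappa]}$ for which $\kappa$ has at most $r$ parts, each at most $s$. Up to non-zero factors, these coefficients are the pairings with the monomials $x_{\kappa_1+1}\cdots x_{\kappa_r+1}$. These $p(r,s;j)$ monomials therefore span $\mathcal R^i_{(j)}$, and so they form a basis. $\square$

**3.8. Corollary.** *For $0\le j\le i$ and $2i-j\le g$, the multiplicity in Thm. 2.2 is*
$$
\mu(i,j)=p(i-j,\,g-i;\,j)-p(i-j-1,\,g-i+1;\,j),
$$
*where the last term is zero if $i=j$.*

*Proof.* The multiplicity of $\operatorname{Sym}^{g-2i+j}(\mathrm{St})$ in $\mathcal R_{(j)}$ is $\dim\mathcal R^i_{(j)}-\dim\mathcal R^{i-1}_{(j)}$. $\square$

For example, if $g=17$ we get $\mu(12,10)=p(2,5;10)-p(1,6;10)=1$. This agrees with the calculation in [8], 2.13, where $\mathcal D^4\colon M^{16}_{(10)}\to M^{12}_{(10)}$ is found to be a map of rank $4$ between spaces of dimension $5$.

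**3.9. Remarks.** (i) Up to normalisation, the $P_k$ are the symmetric functions $h_k^*$ of Macdonald [7], Ch. I, §2, Ex. 24. These govern the graded class algebras of the symmetric groups, and hence the cohomology of the Hilbert schemes of points in the plane; see Lehn and Sorger [6]. Our choice of the $P_k$ was prompted by Polishchuk's observation in [9] that $\mathcal R$ resembles that cohomology. Filtering the functions on a finite set by degree is a well-known device, used for instance by Garsia and Procesi [3].

(ii) The elements of $E_j(r,s)$ can be viewed as invariants of a pair of power series under reparametrisation. This brings the dimension formula close to the rational hit conjecture, recently proved by Dotsenko [2]; see also Vaintrob [10]. We expect that Dotsenko's theorem, combined with Lemma 3.3, gives a second proof of that formula.
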